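\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{notation}{Notation}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\empt}{\varepsilon}
\numberwithin{equation}{section}

\title{Powers in arbitrary episturmian words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
\begin{abstract}
We determine all powers of exponent at least $2$, integer or fractional, in every episturmian word, with no condition on the directive word. This solves a problem left open by Glen (2007). The result is deduced from a bijective description of the powers of any exponent greater than $1$. We then find, for every integer $l\geq2$, the least constant $\gamma_l$ such that each finite episturmian word $w$ contains at most $\gamma_l|w|$ distinct $l$-th powers. In particular, $\gamma_2=11/12$ and $\gamma_3=(7-\sqrt5)/11$.
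\end{abstract}
\hrule

\section{Introduction}

The \emph{episturmian words} of Droubay, Justin and Pirillo \cite{DJP} extend the family of Sturmian words to any finite alphabet. The factors of such a word are governed by an arbitrary infinite sequence of letters, its \emph{directive word}, and one would like to read its repetitions from this sequence.

Damanik and Lenz \cite{DL} did so for the integer powers in Sturmian words (see also \cite{Pel}). Glen \cite{Glen} extended their work to directive words of the form $a_1^{d_1}\cdots a_k^{d_k}a_1^{d_{k+1}}\cdots$ with all $d_i>0$, and left the general case as an open problem. Beyond this class, the results known to us concern the \emph{largest} exponent. Damanik and Zamboni \cite{DZ} computed the largest integer exponent in an Arnoux--Rauzy sequence, and Dvo\v r\'akov\'a and Pelantov\'a \cite{DP} its critical exponent.

In this paper we describe \emph{all} powers in \emph{all} episturmian words, including the non-strict and the periodic ones. Theorem \ref{T:all} parametrizes the powers of any real exponent $\rho>1$. For $\rho\geq2$ it reduces to a single explicit formula, Theorem \ref{T:two}, which solves Glen's problem.

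We also count powers in the factors of episturmian words. An arbitrary word $w$ contains at most $|w|/(l-1)$ distinct $l$-th powers, by Brlek and Li \cite{BL} for $l=2$ and by Li, Pachocki and Radoszewski \cite{LPR} in general. The constant $1/(l-1)$ is optimal; see \cite{TGI} for lower-order terms. Exact counts are known for the Fibonacci and Tribonacci words \cite{FS,HW1,HW2}, and Pi\k{a}tkowski and Rytter \cite{PR} obtained the asymptotically optimal constant $9/10$ for squares in finite \emph{standard} Sturmian words. Theorem \ref{T:count} gives the optimal constant for all finite episturmian words and for every $l$. To our knowledge it is new even on two letters. For squares the constant is $11/12$, so the value $9/10$ does not extend to all Sturmian factors.

Section \ref{S:def} fixes the notation, and Section \ref{S:useful} collects two lemmas on lengths and occurrences. Powers in infinite words are treated in Section \ref{S:inf}, and powers in finite words in Section \ref{S:fin}.

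\section{Definitions and notations}\label{S:def}

\subsection{Words}

Let $\cA$ be a finite alphabet with at least two letters, not all of which need occur in the words considered. We write $\empt$ for the empty word, $w^\omega$ for $www\cdots$, and $u\prec w$ when $u$ is a factor of $w$. Positions are numbered from $0$. If $w=uv$ with $|u|=j<|w|$, then $C_j(w):=vu$ is the \emph{$j$-th conjugate} of $w$. A non-empty word is \emph{primitive} if it is not an integer power of a shorter word; its conjugates are then distinct. For real $\rho\geq1$, we let $w^\rho$ be the prefix of $w^\omega$ of length $\lceil\rho|w|\rceil$.

\subsection{Episturmian words}

An infinite word is \emph{episturmian} if its set of factors is closed under reversal and contains at most one right special word of each length. Its factors are the \emph{finite episturmian words}. For $x\in\cA$, let $\Psi_x$ be the morphism with $\Psi_x(x)=x$ and $\Psi_x(a)=xa$ for $a\neq x$.

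We use the following facts from \cite{DJP,JP}. Every episturmian word has the same factors as a \emph{standard} one. Standard episturmian words $\bs$ correspond to arbitrary infinite directive words $\Delta=x_1x_2\cdots$ over $\cA$. If $\bs^{(n)}$ is the standard word directed by $x_{n+1}x_{n+2}\cdots$, then $\bs^{(n-1)}=\Psi_{x_n}(\bs^{(n)})$, and the letters of $\bs^{(n)}$ are those of its directive word. Sturmian words arise when $\cA$ has two letters and both occur infinitely often in $\Delta$.

From now on, $\bs$ is any standard episturmian word. Put $\Phi_x(v):=\Psi_x(v)x$ and, for $n\geq0$,
\[
 \mu_n:=\Psi_{x_1}\cdots\Psi_{x_n},\qquad \Phi_n:=\Phi_{x_1}\circ\cdots\circ\Phi_{x_n},\qquad u_n:=\Phi_n(\empt),\qquad P_n:=|u_n|.
\]
The $u_n$ are the palindromic prefixes of $\bs$, indexed so that $u_0=\empt$. An induction gives
\[
 \Phi_n(v)=\mu_n(v)u_n .
\]
Each $\Phi_x$ preserves the prefix order. Hence $\Phi_n(v)$ begins with $u_n$, and so it is a prefix of $\mu_n(v)^\omega$ when $v\ne\empt$. Also, $v\prec v'$ implies $\Phi_n(v)\prec\Phi_n(v')$. Since $u_n=\Phi_{n-1}(x_n)$, we have
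\[
 \ell_n:=P_n-P_{n-1}=|\mu_{n-1}(x_n)|=|\mu_n(x_n)|,\qquad n\geq1.
\]
The morphism $\mu_n$ is injective and its incidence matrix has determinant $1$. Thus the Parikh vectors of the words $\mu_n(a)$, $a\in\cA$, are linearly independent, and each $\mu_n(a)$ is primitive.

\section{Useful results}\label{S:useful}

The two lemmas of this section are close to known facts: see \cite{JP}, \cite{WZ} and \cite[Section 2]{DZ} for the lengths, and Justin and Vuillon \cite{JV} for the occurrences. We prove them in the form that we need.

\begin{notation}
For $n\geq0$ and $a\in\cA$, let $e_n(a):=P_n+1-|\mu_n(a)|$.
\end{notation}

\begin{lemma}\label{L:len}
\begin{itemize}
\item[\emph{(i)}] If $j$ is the last index in $[1,n]$ with $x_j=a$, then $e_n(a)=P_{j-1}+1$. If there is no such index, then $e_n(a)=0$. In particular, the non-zero values of $e_n$ are distinct.
\item[\emph{(ii)}] We have $\sum_a e_n(a)=P_n$. Hence $|\mu_n(a)|=1+\sum_{b\neq a}e_n(b)$, and
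\[
 |\mu_n(a)|+|\mu_n(b)|\geq P_n+2\qquad(a\neq b).
\]
\item[\emph{(iii)}] If $n\geq1$ and $a\neq x_n$, then $e_n(a)<e_n(x_n)=P_{n-1}+1<|\mu_n(a)|$.
\item[\emph{(iv)}] If $n\geq1$, then $\ell_n\leq|\mu_n(a)|$ for all $a$, $\ell_n\leq\ell_{n+1}$, and $\ell_n\leq P_{n-1}+1$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $e_0=0$ and $e_n(x_n)=P_{n-1}+1$. For $a\neq x_n$, the equality $\mu_n(a)=\mu_{n-1}(x_na)$ gives $e_n(a)=e_{n-1}(a)$. This proves (i). At step $n$ the sum of the values increases by $P_{n-1}+1-e_{n-1}(x_n)=\ell_n$, which proves (ii). Part (iii) follows from (i) and (ii). For (iv), note that $\mu_n(a)$ begins with $\mu_{n-1}(x_n)$, that $\ell_{n+1}=|\mu_n(x_{n+1})|$, and that $e_{n-1}(x_n)\geq0$.
\end{proof}

\begin{lemma}\label{L:occ}
\begin{itemize}
\item[\emph{(i)}] The word $\Phi_n(v)$ occurs in $\bs$ at position $i$ if and only if $i=|\mu_n(y)|$ for some $y$ such that $yv$ is a prefix of $\bs^{(n)}$.
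\item[\emph{(ii)}] Let $u\prec\bs$, and let $n$ be minimal with $u\prec u_n$. Then $u$ occurs exactly once in $u_n$, say at position $j$. If $u$ occurs in $\bs$ at position $i$, then $u_n$ occurs at position $i-j$.
\item[\emph{(iii)}] For $n,b\geq1$, the factor of length $b$ at position $j$ of $u_n$ is absent from $u_{n-1}$ if and only if $j$ belongs to
\[
 J_n(b):=\{j~:~0\leq j<\ell_n,\ P_{n-1}<j+b\leq P_n\}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $x=x_1$. In an image under $\Psi_x$, the letter $x$ occurs exactly at the beginnings of the images of letters. So the occurrences of $\Phi_x(v)$ in $\Phi_x(z)$, or in $\Psi_x(z)$ if $z$ is infinite, correspond bijectively to those of $v$ in $z$. Iteration gives (i).

Given a non-empty $u\prec\bs$, add $x$ on the left if $u$ does not begin with $x$, and on the right if $u$ does not end with $x$. The result has the form $\Phi_x(u')$. Every occurrence of $u$ in $\bs$ or in $u_n$ extends in this way, since letters other than $x$ stand between two $x$'s. Write $u_n=\Phi_x(u'_{n-1})$, where the $u'_i$ are the palindromic prefixes of $\bs^{(1)}$. The occurrences of $u$ in $\bs$ and in $u_n$ then correspond to those of $u'$ in $\bs^{(1)}$ and in $u'_{n-1}$. Assertion (ii) follows by induction on $n$, the case $u=\empt$, $n=0$ being trivial.

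The positions in $J_n(b)$ are those of the occurrences lying neither in the prefix $u_{n-1}$ nor in the suffix $u_{n-1}$ of $u_n$. For (iii) it therefore suffices to show that, if $u\prec u_{n-1}$, then every occurrence of $u$ in $u_n$ lies in this prefix or this suffix. For $u=\empt$ this holds because $P_n\leq2P_{n-1}+1$. Otherwise $n\geq2$ and $u'\prec u'_{n-2}$, and we conclude by induction.
\end{proof}

\section{Powers occurring in $\bs$}\label{S:inf}

Extending the notation of \cite{DL,Glen} to real exponents $\rho>1$, we set
\[
 \cP(m;\rho):=\{w~:~|w|=m,\ w^\rho\prec\bs\},\qquad p(m;\rho):=|\cP(m;\rho)|\qquad(m\geq1).
\]

\subsection{Arbitrary exponents}

The next theorem refines, for episturmian words, the principle that repetitions come from returns to bispecial factors, which is used in \cite{DDP,DP} to compute critical exponents.

\begin{theorem}\label{T:all}
Let $m\geq1$, $\rho>1$ and $b:=\lceil\rho m\rceil-m$. Put $V_n(m):=\{v\prec\bs^{(n)}:|\mu_n(v)|=m\}$. Then $(n,j,v)\mapsto C_j(\mu_n(v))$ is a bijection from the triples with $n\geq1$, $j\in J_n(b)$, $v\in V_n(m)$ onto $\cP(m;\rho)$. In particular,
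\[
 p(m;\rho)=\sum_{n\geq1}\max\bigl\{0,\min\{b-e_{n-1}(x_n),\,P_n+1-b\}\bigr\}\,|V_n(m)|.
\]
Moreover, in each such triple, $v$ contains fewer than $1/(\rho-1)$ disjoint pairs of unequal letters.
\end{theorem}
\begin{proof}
Let $(n,j,v)$ be such a triple. As $j<\ell_n\leq m$, the word $w=C_j(\mu_n(v))$ is defined. The word $\Phi_n(v)$ is a factor of $\bs$ and a prefix of $\mu_n(v)^\omega$ of length $m+P_n\geq j+m+b$. So it contains $w^\rho$ at position $j$, and $w\in\cP(m;\rho)$.

The prefix $u$ of length $b$ of $w^\omega$ is the factor of $u_n$ at position $j$. By Lemma \ref{L:occ}(ii) and (iii), $u$ determines $n$ and $j$. Then $w$ determines $\mu_n(v)$, and hence $v$. This proves injectivity.

Conversely, let $w^\rho$ occur at position $i$, and let $u$ be its prefix of length $b$. Then $u$ occurs at positions $i$ and $i+m$. Take $n$ and $j$ as in Lemma \ref{L:occ}(ii), so that $j\in J_n(b)$ and $u_n$ occurs at positions $i-j$ and $i-j+m$. By Lemma \ref{L:occ}(i) applied to the empty word, some $\Phi_n(v)$ with $v\in V_n(m)$ occurs at position $i-j$. Its factor of length $m$ at position $j$ is $w$, so $w=C_j(\mu_n(v))$.

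The formula follows by counting $J_n(b)$, using $e_{n-1}(x_n)=P_{n-1}+1-\ell_n$. Finally, by Lemma \ref{L:len}(ii), each pair of unequal letters of $v$ contributes more than $P_n\geq b\geq(\rho-1)m$ to the length $m$ of $\mu_n(v)$.
\end{proof}

\subsection{Squares and higher powers}

\begin{notation}
Let $d_n(a)\in[0,\infty]$ be the number of letters $a$ at the beginning of $x_{n+1}x_{n+2}\cdots$. Put $\kappa_n(a):=d_n(a)+1$ if $d_n(a)$ is finite and $a$ occurs in $\Delta$ after the index $n+d_n(a)$. Otherwise put $\kappa_n(a):=d_n(a)$.
\end{notation}

Observe that
\begin{equation}\label{eq:kappa}
 a^i\prec\bs^{(n)}\iff i\leq\kappa_n(a).
\end{equation}
Indeed, let $d=d_n(a)$. If $d=\infty$, then $\bs^{(n)}=a^\omega$. Otherwise $\bs^{(n)}=\Psi_a^d(\bs^{(n+d)})$, where $aa\nprec\bs^{(n+d)}$ and $\Psi_a^d(b)=a^db$ for all $b\neq a$.

\begin{theorem}\label{T:two}
Let $m\geq1$ and $\rho\geq2$, and let $n$ be given by $P_{n-1}<m\leq P_n$. There is at most one letter $a$ such that $|\mu_n(a)|$ divides $m$. If there is none, then $\cP(m;\rho)=\emptyset$. Otherwise, with $z=\mu_n(a)$, $m=r|z|$ and $\kappa=\kappa_n(a)$,
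\[
 \cP(m;\rho)=\{C_j(z^r)~:~0\leq j<|z|,\ j+\lceil\rho m\rceil\leq\kappa|z|+P_n\},
\]
and hence
\[
 p(m;\rho)=\min\bigl\{|z|,\ \max\{0,\ \kappa|z|+P_n+1-\lceil\rho m\rceil\}\bigr\}.
\]
\end{theorem}
\begin{proof}
Let $x=x_n$. For $a\neq x$ we have $|\mu_n(a)|>P_{n-1}+1>m/2$. So if $|\mu_n(a)|$ divides $m$, it equals $m$, and $e_n(a)=P_n+1-m>0$. By Lemma \ref{L:len}(i), at most one $a\neq x$ has this property.

Suppose that there is such an $a$ and that $\ell_n=|\mu_n(x)|$ also divides $m$. Let $i<n$ be maximal such that $i=0$ or $x_i\neq x$. Then $|\mu_i(x)|=\ell_n$ and
\[
 e_i(a)=e_n(a)\equiv P_n+1\equiv P_i+1\equiv e_i(x)\pmod{\ell_n}.
\]
Both $e_i(a)$ and $e_i(x)$ lie in $[0,\ell_n)$, by Lemma \ref{L:len}(ii) and (iii). So they are equal and non-zero, contrary to Lemma \ref{L:len}(i). This proves uniqueness.

Now let $w\in\cP(m;\rho)$ correspond to the triple $(N,j,v)$ of Theorem \ref{T:all}. As $\rho\geq2$, we have $v=a^r$ for some letter $a$. Also $m\leq b\leq P_N$, so $n\leq N$. If $x_i\neq a$ for some $i\in(n,N]$, then
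\[
 m\geq|\mu_N(a)|\geq|\mu_i(a)|>P_{i-1}\geq P_n,
\]
which is false. Hence $x_{n+1}=\cdots=x_N=a$. It follows that $\mu_N(a)=\mu_n(a)=z$, that $P_N=P_n+(N-n)|z|$, and that $a^{r+N-n}\prec\bs^{(n)}$. Thus $w=C_j(z^r)$ with $j<\ell_N\leq|z|$, and by \eqref{eq:kappa},
\[
 j+\lceil\rho m\rceil=j+b+m\leq P_N+r|z|\leq\kappa|z|+P_n.
\]
Conversely, $\Phi_n(a^i)$ is a factor of $\bs$ for every integer $i\leq\kappa$, and it is the prefix of $z^\omega$ of length $i|z|+P_n$. So all the listed words belong to $\cP(m;\rho)$. They are distinct because $z$ is primitive.
\end{proof}

\begin{remark}
If the square of $C_j(z^r)$ occurs in $\bs$, the theorem shows that its \emph{index}, that is, its greatest exponent in $\bs$, is $(\kappa|z|+P_n-j)/m$.
\end{remark}

\subsection{Examples}

\begin{example}
The directive word $(abcca)^\omega$ is treated in \cite{Glen}. Here $P_4=11$, $P_5=22$, and $\mu_5(a)$, $\mu_5(b)$, $\mu_5(c)$ have lengths $11$, $21$, $15$, with $\kappa_5=2,1,1$ respectively. For $11<m\leq22$, Theorem \ref{T:two} gives $p(15;2)=8$, $p(21;2)=2$, $p(22;2)=1$ and no other squares, in agreement with \cite{Glen}.
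\end{example}

\begin{example}
The directive word $(abac)^\omega$ lies outside the class of \cite{Glen}. We have $(P_1,\ldots,P_4)=(1,3,6,13)$, and the lengths $m\leq13$ admitting a square are as follows.
\[
\begin{array}{c|ccccccc}
 m&1&2&3&5&7&10&12\\ \hline
 p(m;2)&1&2&3&2&7&10&2\\
 p(m;3)&0&0&1&0&0&4&0
\end{array}
\]
\end{example}

\begin{example}
For the Tribonacci word, directed by $(abc)^\omega$, take $m=11$ and $\rho=3/2$, so that $\lceil\rho m\rceil-m=6$. The only contributions in Theorem \ref{T:all} come from $J_3(6)=\{0,1\}$ with $V_3(11)=\{ac,ca\}$, and from $J_4(6)=\{2,\ldots,6\}$ with $V_4(11)=\{c\}$. Hence $p(11;3/2)=9$.
\end{example}

\section{Powers occurring in finite episturmian words}\label{S:fin}

For an integer $l\geq2$, let $N_l(w)$ be the number of distinct non-empty factors of $w$ of the form $u^l$. Define
\[
 \gamma_2:=\frac{11}{12},\qquad\gamma_3:=\frac{7-\sqrt5}{11},\qquad
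 \gamma_l:=\frac{l-1+\sqrt{(l-1)^2+4}}{2l(l-1)}\quad(l\geq4).
\]
Note that $1/l<\gamma_l<1/(l-1)$.

\begin{theorem}\label{T:count}
For every $l\geq2$ and every finite episturmian word $w$, over any alphabet,
\[
 N_l(w)\leq\gamma_l|w|.
\]
The constant is optimal: there are factors $w$ of Sturmian words with $|w|\to\infty$ and $N_l(w)/|w|\to\gamma_l$.
\end{theorem}

The proof occupies the rest of this section. We compare both $N_l(w)$ and $|w|$ with numbers of circuits in Rauzy graphs. This idea is due to Brlek and Li \cite{BL}, and was applied to higher powers in \cite{LPR}. The additional step here is to locate, and count, the circuits that cannot carry a power.

\subsection{Circuits}

Fix a non-empty $w\prec\bs$. Let $I_0:=\{0\}$ and $I_n:=\{P_{n-1}+1,\ldots,P_n\}$ for $n\geq1$. For $a\in\cA$ and $i\in I_n$, put $z(a,i):=\mu_n(a)$. We say that the pair $(a,i)$ has \emph{order} $i$, and that it is
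\begin{itemize}
\item \emph{present} if all factors of length $i+1$ of $z(a,i)^\omega$ occur in $w$;
\item \emph{good} if $\lfloor i/|z(a,i)|\rfloor\equiv-1\pmod l$, and \emph{bad} otherwise.
\end{itemize}
For $i\in I_n$ with $n\geq1$, the pair is \emph{principal} if $a=x_n$, and \emph{secondary} otherwise. By Lemma \ref{L:len}, a secondary pair has $i<2|z(a,i)|$. Let $\nu_i$ be the number of present pairs of order $i$.

\begin{lemma}\label{L:circ}
\begin{itemize}
\item[\emph{(i)}] We have $\sum_i\nu_i\leq|w|$.
\item[\emph{(ii)}] Let $(a,i)$ be present, with $i\in I_n$. Then $(a,i')$ is present for all $i'\leq i$, and $(x_j,i')$ is present whenever $1\leq j\leq n$ and $i'\leq P_{j-1}$.
\item[\emph{(iii)}] $N_l(w)$ is at most the number of good present pairs.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $F_i$ be the number of factors of $w$ of length $i$. For $i<|w|$, consider the Rauzy graph whose vertices and edges are the factors of $w$ of lengths $i$ and $i+1$. It is connected, so its cycle space has dimension $F_{i+1}-F_i+1$. These dimensions sum to $|w|$. A present pair $(a,i)$ gives a closed walk of length $|z(a,i)|$ in this graph. The linear map sending each edge to its last letter sends this walk to the Parikh vector of $z(a,i)$. These vectors are independent, so $\nu_i\leq F_{i+1}-F_i+1$.

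(ii) Presence clearly passes to smaller orders within $I_n$. It suffices to show that if $(a,P_{n-1}+1)$ is present, then so are $(a,P_{n-1})$ and $(x_n,P_{n-1})$. This is clear if $a=x_n$. Otherwise $\mu_n(a)^\omega=\mu_{n-1}(x_na)^\omega$ contains $\Phi_{n-1}(y)$ for $y\in\{a,x_n\}$. The latter word contains all factors of length $P_{n-1}+1$ of $\mu_{n-1}(y)^\omega$.

(iii) Suppose that $w$ contains exactly $t\geq1$ words $u^l$ with $|u|=m$, and use the notation of Theorem \ref{T:two}. These words are factors of $z^\omega$ starting at $t$ distinct residues modulo $|z|$. Every residue follows one of these by at most $|z|-t$ steps. So $w$ contains all factors of $z^\omega$ of length $(lr-1)|z|+t$.

Consider the $t$ integers $i$ with $(lr-1)|z|\leq i<(lr-1)|z|+t$, and put $d=d_n(a)$. Theorem \ref{T:two} gives $t\leq\kappa|z|+P_n+1-lm$, whence
\[
 P_{n-1}<m\leq i\leq(\kappa-1)|z|+P_n\leq P_{n+d},
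\]
where $P_\infty:=\infty$. Thus $z(a,i)=z$, and the $t$ pairs $(a,i)$ are present and good. Each of them determines $z$, then $r$, and hence $m$. So different lengths $m$ use different pairs.
\end{proof}

\subsection{Squares}

\begin{proof}[Proof of the upper bound for $l=2$]
Give weight $11$ to each bad present pair, and weight $-1$ to each good one. By Lemma \ref{L:circ}, it suffices to show that the total weight $W$ is non-negative. We may assume $\nu_0\geq2$, since otherwise $w$ is a power of a letter. The pairs of order $0$ are bad, and so contribute at least $22$. Let $n\geq0$ be maximal with $\nu_{P_n}\geq2$.

For $j\geq1$ and $a\neq x_j$, the pair $(a,i)$ is bad for the first $\ell_j-e_j(a)$ orders of $I_j$ and good for the last $e_j(a)$. By Lemma \ref{L:len}(ii), there are $\ell_j-1$ good secondary pairs with order in $I_j$.

\emph{Step $1$: the orders up to $P_n$.} For $1\leq j\leq n$, let $B_j$ be the number of bad present pairs with order in $I_j$. Let $W_j$ be $2\ell_j$ plus the weight of all present pairs with order in $I_j$. Fewer than $2\ell_j$ of them are good, so $W_j\geq11B_j\geq0$. We claim that, for $2\leq j\leq n$,
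\begin{equation}\label{eq:local}
 W_j\geq11\ell_{j-1}\ \text{ if }x_j\neq x_{j-1},\qquad
 W_{j-1}+W_j\geq12\ell_j\ \text{ if }x_j=x_{j-1}.
\end{equation}

Suppose first that $(x_j,P_j)$ is not present. Then two letters $a,b\neq x_j$ are present at all orders up to $P_j$, and
\[
 B_j\geq2\ell_j-e_j(a)-e_j(b)>\ell_j\geq\ell_{j-1}.
\]
If $x_j=x_{j-1}$, we get $B_{j-1}>\ell_{j-1}=\ell_j$ in the same way. So \eqref{eq:local} holds.

Now suppose that $(x_j,P_j)$ is present. If $x_j=x_{j-1}$, then $I_{j-1}\cup I_j$ carries $\ell_j$ bad and $\ell_j$ good principal pairs, all present, and fewer than $2\ell_j$ good secondary pairs. Hence $W_{j-1}+W_j\geq(4+11-1-2)\ell_j$. If $x_j\neq x_{j-1}$, put $e=e_{j-1}(x_j)<\ell_j$. Then $I_j=[\ell_j+e,2\ell_j+e)$ carries $e$ bad principal pairs. Some $a\neq x_j$ is present throughout $I_j$, and $e_j(a)=e_{j-1}(a)\leq P_{j-2}+1$. Therefore
\[
 B_j\geq e+\ell_j-P_{j-2}-1=P_{j-1}-P_{j-2}=\ell_{j-1}.
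\]
This proves \eqref{eq:local}.

Since $(\ell_j)$ is non-decreasing, induction on $j$ now gives $W_1+\cdots+W_j\geq6P_{j-1}$ for $1\leq j\leq n$. Thus, if $n\geq1$, the orders up to $P_n$ have total weight at least
\begin{equation}\label{eq:low}
 22+6P_{n-1}-2P_n.
\end{equation}

\emph{Step $2$: the orders above $P_n$.} Put $x=x_{n+1}$, $h=\ell_{n+1}$ and $Q=P_n+1$. If $(a,i)$ is present with $i\in I_j$ and $j\geq n+2$, then $x_{n+2}=\cdots=x_j=a$, by Lemma \ref{L:circ}(ii) and the maximality of $n$. So for each $a$, the present pairs $(a,i)$ with $i\geq Q$ have $z(a,i)=\mu_{n+1}(a)$, and their orders form an interval starting at $Q$. Let $U_a$ be their total weight.

For these pairs, bad and good orders alternate in windows of length $m_a:=|\mu_{n+1}(a)|$. If $Q$ lies in a good window of which $g$ orders remain, then $U_a\geq-g$. If it lies in a bad window of which $g$ orders remain, then $U_a\geq\min\{0,11g-m_a\}$. In both cases $U_a\geq-m_a$.

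For $a\neq x$ we have $m_a=Q+r_a$, where
\[
 r_a:=h-e_n(a)=1+\sum_{b\notin\{a,x\}}e_n(b).
\]
Hence $U_a\geq\min\{0,10r_a-Q\}$. If $(a,P_{n+1})$ is not present, we also have $U_a\geq\min\{0,11r_a-e_n(a)\}$. This second bound applies to all $a\neq x$ except possibly one, say $a^*$. With $r:=\min_{a\neq x}r_a$, we claim that
\begin{equation}\label{eq:sec}
 \sum_{a\neq x}U_a\geq\min\{0,10r-Q\}.
\end{equation}
This is clear if at most one term is negative. Otherwise $U_a<0$ for some $a\notin\{x,a^*\}$, so that $e_n(a)>11r_a$. Every $b\notin\{a,x\}$ then satisfies $r_b>e_n(a)>r_a>e_n(b)$, so the only other negative term is $U_{a^*}$. Moreover,
\[
 U_a+U_{a^*}\geq11r_a-e_n(a)+10r_{a^*}-Q\geq10r-Q,
\]
which proves \eqref{eq:sec}.

\emph{Step $3$: conclusion.} If $n=0$, then $Q=h=r=1$ and $W\geq21$. Let $n\geq1$ and write $P=P_{n-1}$, so that $Q\leq2P+2$. By \eqref{eq:low} and \eqref{eq:sec},
\[
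 W\geq24+6P-2Q+U_x+\min\{0,10r-Q\}.
\]

If $x=x_n$, then $Q=2h+f$ with $f:=P+1-h\geq0$. We have $U_x\geq-f$. Indeed, this is clear when $f\geq h$, and otherwise $U_x\geq\min\{0,11(h-f)-h\}\geq-f$. Hence
\[
 W\geq24+6P-3Q-f=20+2(P-h)\geq18.
\]

If $x\neq x_n$, then $h\leq Q<2h$, so $U_x\geq Q-2h$. Also $r=h-P-1$, by Lemma \ref{L:len}(iii). Hence
\[
 W\geq\min\{24+6P-Q-2h,\ 22+4P-2Q+8r\}\geq18.\qedhere
\]
\end{proof}

\subsection{Cubes and higher powers}

Let $l\geq3$ and $\gamma=\gamma_l$. Given integers $0\leq f\leq h$ with $h\geq1$, and $d\geq1$, let $g(d)$ count the integers $i\in[h+f,(d+1)h+f)$ with $\lfloor i/h\rfloor\equiv-1\pmod l$. If $d=kl+j$ with $0\leq j<l$, then
\[
 g(d)=\begin{cases}kh&\text{if }j\leq l-3,\\ kh+f&\text{if }j=l-2,\\ (k+1)h&\text{if }j=l-1.\end{cases}
\]
The upper bound rests on the following arithmetical lemma.

\begin{lemma}\label{L:arith}
Let $E^*\geq0$, and let $(h,f,G)$ be obtained from $(1,1,0)$ by finitely many steps
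\begin{equation}\label{eq:step}
 h'=dh+f+E,\qquad f'=h-E,\qquad G'=G+g(d),
\end{equation}
with integers $d\geq1$ and $0\leq E\leq\min\{E^*,h-1\}$. Then
\begin{align}
 G&\leq(\gamma l-1)(lh+f)+\gamma E^*,\label{eq:A}\\
 G+f&\leq\gamma\bigl((l-1)h+f\bigr)+(\gamma l-1)\bigl((l-2)h+f\bigr).\label{eq:B}
\end{align}
\end{lemma}
\begin{proof}
Note that $1\leq f\leq h$ at every stage.

\emph{Case $1$: $l=3$.} Let $\theta=(\sqrt5-1)/2$, so that $\theta^2+\theta=1$ and $\gamma=2/(4+\theta)$. Put $D=h-G$ and $\delta=f-\theta h$. We show by induction that $3D\geq|\delta|$, which is true initially.

For a step with $d=1$, we have $D'=D+E$ and $\delta'=-\theta\delta-(1+\theta)E$, so the inequality persists. For $d\geq2$, we have $g(d)\leq dh/2$, and hence $D'\geq D+(d/2-1)h+f+E$. Using $3D\geq\theta h-f$, we get
\[
 3D'\geq\bigl(\theta+\tfrac32(d-2)\bigr)h+2f+3E\geq(d\theta-1)h+\theta f+(1+\theta)E=|\delta'|.
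\]

Now \eqref{eq:B} is equivalent to $D\geq\gamma\theta\delta$, which holds because $\gamma\theta<1/3$. Also $G\leq(1-\theta/3)h+f/3\leq0.83h+0.299f$. This gives \eqref{eq:A}, since $3\gamma-1>0.299$.

\emph{Case $2$: $l\geq4$.} Let $\theta>0$ satisfy $\theta^2+(l-1)\theta=1$. Then
\[
 \frac1l<\theta<\frac1{l-1},\qquad l\theta^2<\frac49,\qquad(l-1)\gamma=\frac{l-1+\theta}{l},\qquad(l-1)(\gamma l-1)=\theta.
\]
Put $D=h+f-(l-1)G$ and $F=(1-\theta)(f-\theta h)$. We show by induction that
\begin{equation}\label{eq:inv}
 D\geq0,\qquad D+\theta E^*\geq\max\{F,-\theta F\}.
\end{equation}
This holds for $(1,1,0)$. It also holds for $(1,0,0)$, which we regard as the predecessor of $(1,1,0)$ under the step $d=1$, $E=0$.

Assume \eqref{eq:inv} for $(h,f,G)$ and for its predecessor, whose data carry the subscript $0$. A step with $d=l-2$ and $E=0$ would produce the values
\[
 D^+=D+(l-2)h-(l-1)f,\qquad F^+=\theta(1-\theta)(\theta h+h-f).
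\]
We first check that
\begin{equation}\label{eq:plus}
 D^+\geq0,\qquad D^++\theta E^*\geq F^+.
\end{equation}
If $f\leq h/2$, then $D^+\geq h/2\geq F^+$. If $f>h/2$, then $d_0=1$, because $f\leq h_0$ and $h\geq d_0h_0$. Thus $D=D_0+h_0$ and $h-f=f_0+2E_0$, so
\begin{align*}
 D^+&=D_0+(h_0-f)+(l-2)(h-f)\geq D_0+2(h-f),\\
 F^++\theta F_0&=\theta(1-\theta)\bigl(\theta(f_0+E_0)+f_0+h-f\bigr)\leq h-f.
\end{align*}
So \eqref{eq:plus} follows from $D_0\geq0$ and $D_0+\theta E^*\geq-\theta F_0$.

Now take any step, and write $d=kl+j$ with $0\leq j<l$. Then
\[
 D'=\begin{cases}D+(k+j)h&\text{if }j\leq l-3,\\ D^++kh&\text{if }j=l-2,\\ D+kh&\text{if }j=l-1,\end{cases}
 \qquad F'=(1-\theta)\bigl(h-\theta(dh+f)\bigr)-(1-\theta^2)E.
\]
In particular, $D'\geq kh\geq0$. If $d=l-1$, then $D'=D$ and $F'=-\theta F-(1-\theta^2)E$. Hence $F'\leq D+\theta E^*$ and
\[
 -\theta F'\leq\theta^2(D+\theta E^*)+\theta(1-\theta^2)E^*\leq D+\theta E^*.
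\]
Let $d\neq l-1$. Then $F'\leq D'+\theta E^*$: for $d=l-2$ this follows from \eqref{eq:plus}, and otherwise $F'\leq h\leq D'$. Furthermore,
\[
 -\theta F'\leq\theta(1-\theta)\bigl(\theta(d+1)-1\bigr)h+\theta E^*\leq kh+\theta E^*,
\]
since $\theta(d+1)<1$ when $k=0$, and $\theta^2(d+1)\leq2kl\theta^2\leq k$ when $k\geq1$. This completes the induction.

After multiplication by $l-1$, inequality \eqref{eq:A} becomes $F\leq D+(l-1)\gamma E^*$. This follows from \eqref{eq:inv}, as $(l-1)\gamma>\theta$. With $\Lambda=(l-1)h+f$, inequality \eqref{eq:B} similarly becomes
\[
 D^++\Lambda\Bigl(\theta-\frac{1-\theta}{l}\Bigr)-\theta h\geq0.
\]
The coefficient of $\Lambda$ is positive, $\Lambda\geq(l-1)h$ and $D^+\geq0$. So the left side is at least $\bigl((1-\theta)/l-\theta^2\bigr)h$, which is positive because $l\theta^2+\theta<1$.
\end{proof}

\begin{proof}[Proof of the upper bound for $l\geq3$]
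Only principal pairs can now be good. Split $\Delta$ into maximal \emph{runs} of equal letters. To a run $x_{n+1}=\cdots=x_{n+d}=x$ we attach the numbers
\[
 h=|\mu_n(x)|,\qquad f=e_n(x)+1,
\]
and the orders $I_{n+1}\cup\cdots\cup I_{n+d}=[h+f-1,(d+1)h+f-1)$. Here $1\leq f\leq h$, and the first run has $h=f=1$. The order $h+f-1<2h$ is bad, so a finite run carries at most $g(d)$ good pairs.

Let the next run have letter $x'$ and data $h',f'$, and put $E=\sum_{y\notin\{x,x'\}}e_{n+d}(y)$. Lemma \ref{L:len}(ii) gives $f'=h-E$. Since $h'+f'=P_{n+d}+2=(d+1)h+f$, we get $h'=dh+f+E$, as in \eqref{eq:step}.

Set $E^*:=\sum_i\max\{0,\nu_i-2\}$. If some present pair has order greater than $P_{n+d}$, then $E\leq E^*$. Indeed, let $y\notin\{x,x'\}$ and $i<e_{n+d}(y)$. By Lemmas \ref{L:len}(i) and \ref{L:circ}(ii), the pairs $(y,i)$, $(x,i)$ and $(x',i)$ are all present.

If there are no good present pairs, then $N_l(w)=0$. Otherwise let $R$ be the last run carrying one, let $m$ be its value of $h$, and let $T-1$ be the largest order of a good present pair. If no other run carries one, then $N_l(w)\leq T/l\leq|w|/l$, and we are done. So let $R^-$ be the previous run carrying a good present pair. Let $h,f,d$ be its data, and let $\sigma-1$ be the largest order of such a pair in $R^-$.

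The runs before $R^-$ carry at most $G$ good pairs, where $(h,f,G)$ satisfies the hypothesis of Lemma \ref{L:arith}. We have $\nu_i\geq1$ for $i<T$. For $i<\sigma$ we have $\nu_i\geq2$, since the letters of $R^-$ and of the run after it are both present at order $i$. Hence
\[
 |w|\geq T+\sigma+E^*.
\]

Write $\sigma=(kl-1)h+t$ with $k\geq1$ and $1\leq t\leq h$. Then $R^-$ carries at most $(k-1)h+t$ good present pairs. Since $1/l<\gamma<1$,
\[
 (k-1)h+t-\gamma\sigma\leq(1-\gamma)t-\gamma(l-1)h.
\]
By the same computation, the number of good present pairs in $R$ is at most $\gamma T-(\gamma l-1)m$. Also $m\geq dh+f$, because the values of $h$ increase from run to run. Lemma \ref{L:circ}(iii) now yields
\[
 N_l(w)-\gamma|w|\leq G+(1-\gamma)t-\gamma(l-1)h-(\gamma l-1)(dh+f)-\gamma E^*.
\]
Finally, $\sigma<(d+1)h+f$ forces $d\geq l-2$, and even $d\geq l-1$ when $t\geq f$. If $t<f$, the right side is therefore non-positive by \eqref{eq:B}. If $f\leq t\leq h$, it is non-positive by \eqref{eq:A}.
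\end{proof}

\subsection{Extremal examples}

Let $\cA=\{a,b\}$, so that $P_N=|\mu_N(a)|+|\mu_N(b)|-2$. For any $x_1\cdots x_N$ and any factor $v$ of a Sturmian word, $\Phi_N(v)$ is again such a factor, by Lemma \ref{L:occ}(i). The words $abab$, $a^lb$ and $b^la$ are admissible choices of $v$.

If $z$ is primitive, a factor of $z^\omega$ of length $\Lambda$ contains
\[
 \sum_{r\geq1}\min\bigl\{|z|,\max\{0,\Lambda+1-lr|z|\}\bigr\}
\]
distinct $l$-th powers of conjugates of powers of $z$. Primitive words of different lengths give different powers.

\begin{proof}[Proof of optimality for $l=2$]
Let $K\geq2$, $x_1\cdots x_N=a^Kb^Ka$ and $M=K(K+1)+1$. Then $|\mu_N(a)|=M$, $|\mu_N(b)|=M+K+1$ and $P_N=2M+K-1$. The word $w=\Phi_N(abab)$ has length $6K^2+O(K)$ and contains $\Phi_n(a)$ and $\Phi_n(b)$ for all $n\leq N$. It thus contains the following periodic factors, whose primitive periods $z$ have distinct lengths.
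\[
\begin{array}{l|l|l}
 \text{factor}&|z|&\text{squares (at least)}\\ \hline
 \Phi_N(abab)&2M+K+1&2M+K\\
 \Phi_N(b)&M+K+1&M-1\\
 \Phi_N(a)&M&M\\
 \Phi_n(a),\ K<n<2K&(n-K)(K+1)+1&K\text{ for each }n\\
 \Phi_{2K}(b)&K+1&(K+1)\lfloor K/2\rfloor
\end{array}
\]
(In the first row, $z=\mu_N\Psi_a(b)$ is indeed primitive.) Hence $N_2(w)\geq\frac{11}2K^2-O(K)$, and $N_2(w)/|w|\to11/12$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of optimality for $l\geq3$]
Let $d=1$ if $l=3$, and $d=l-1$ otherwise. Put $q_{-1}=q_0=1$ and $q_{i+1}=dq_i+q_{i-1}$. Then $q_i/q_{i+1}$ tends to the number $\theta$ from the proof of Lemma \ref{L:arith}.

Let $x_1\cdots x_N$ be the prefix of $(a^db^d)^\omega$ of length $N=(n+1)d$. For $0\leq i\leq n$, the word $Z_i:=\Phi_{(i+1)d}(x_{(i+1)d})$ has length $(d+2)q_i+q_{i-1}-2$ and a primitive period of length $q_i$. It contains at least $q_{i-1}-1$ cubes if $l=3$, and at least $q_i-1$ distinct $l$-th powers if $l\geq4$.

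Let $x=x_N$, and let $y$ be the other letter, so that $|\mu_N(y)|=q_{n+1}$. The word $\Phi_N(y^lx)$ has length $(l+1)q_{n+1}+2q_n-2$. It begins with $\Phi_N(y^l)$ and ends with $Z_n$. Form $w$ by deleting its first $q_n$ letters and, if $l\geq4$, its last $q_{n-1}$ letters.

What remains of $\Phi_N(y^l)$ has length $(l+1)q_{n+1}-2$ and contains $q_{n+1}-1$ distinct $l$-th powers. What remains of $Z_n$ still contains the number of powers stated above. Moreover, $w$ contains $\Phi_N(y)$, and hence all $Z_i$ with $i<n$.

For $l=3$, this gives $|w|=4q_{n+1}+q_n-2$ and $N_3(w)\geq2q_{n+1}-O(n)$. So $N_3(w)/|w|\to2/(4+\theta)=\gamma_3$. For $l\geq4$, it gives $|w|=l(q_{n+1}+q_n)-2$ and $N_l(w)\geq\sum_{i=0}^{n+1}(q_i-1)$. So
\[
 \frac{N_l(w)}{|w|}\longrightarrow\frac1{l(1-\theta^2)}=\frac1{l(l-1)\theta}=\gamma_l.
\]
This completes the proof of Theorem \ref{T:count}.
\end{proof}

\section{Concluding remarks}

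For exponents $\rho\geq2$, Theorem \ref{T:two} answers the question of \cite{Glen} in closed form for every episturmian word. For $1<\rho<2$, the description in Theorem \ref{T:all} is exact but less explicit, since it involves the sets $V_n(m)$. The relevant words $v$ have a number of letter changes bounded in terms of $\rho$ alone, but we have no closed formula for how many there are.

Theorem \ref{T:count} shows that larger alphabets do not increase the asymptotic maximum of $N_l(w)/|w|$. We have not determined the exact maximum of $N_l(w)$ over the episturmian words of a given length.

\end{document}
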